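\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\ev{{\rm e}}
\def\od{{\rm o}}
\let\eps=\varepsilon
\def\Pf#1{\medskip{\sc #1: }}

\begin{document}

\title[Optimal Stability for the Oval Problem]
{Optimal Stability for a Curvature Dependent Variational Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed curve of length $2\pi$, the principal eigenvalue $\lambda$ of
$-\frac{d^2}{ds^2}+\kappa^2$ is at least~1, with equality on a noncompact
family of ovals. This was recently proved by Suragan. We strengthen the
inequality by a remainder term: $\lambda-1$ is at least an absolute constant
times $\Delta^2/\log^3(2+1/\Delta)$, where $\Delta$ is the distance from the
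curve to the ovals. For the equivalent inequality on vector fields, the
remainder is $d^4\log(2+1/d)$ in the $H^1$ distance~$d$. Both remainders are
optimal, including the powers of the logarithm.
\end{abstract}

\maketitle

\section{Introduction and Outline}

Let $\gamma$ be a closed $W^{2,2}$ curve of length $2\pi$ in $\R^n$, $n\ge2$,
parametrized by arclength~$s$. Let $\lambda(\gamma)$ be the principal
eigenvalue of $-\frac{d^2}{ds^2}+\kappa^2$, where $\kappa=|\gamma''|$. We call
a curve $\gamma_0$ an \emph{oval} if
$$
\gamma_0'(s)=\frac{A\cos s+B\sin s}{|A\cos s+B\sin s|}
$$
with linearly independent $A,B\in\R^n$. Every oval has $\lambda=1$. As $A$ and
$B$ become parallel, the oval collapses to the \emph{di-gon}, a doubly covered
segment. We ask how close to an oval a curve must be if its eigenvalue is
close to~1.

Benguria and Loss \cite{BL} conjectured that $\lambda\ge1$ for all curves, and
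proved $\lambda\ge\frac12$. Burchard and Thomas \cite{BT} showed that the
ovals are local minimizers. Denzler \cite{D} proved that global minimizers
exist and are planar, analytic and strictly convex. The lower bound was raised
by Linde \cite{L1,L2} and by Suragan \cite{S1}, and a solution was announced
in \cite{Ch}. The related Lieb--Thirring conjecture for the sum of eigenvalues
on the line was settled by Read and Schulz \cite{RS}.

The closest earlier work is Suragan's proof \cite{S2} of the conjecture, which
builds on \cite{D}. It shows that $\lambda\ge1$, that equality holds only for
ovals, and that minimizing sequences approach the minimizers of a relaxed
problem. It gives no rate for this approach. We determine the exact rate. Put
$$
\Delta(\gamma):=\inf_{\gamma_0\ \rm oval}\ \int_0^{2\pi}|\gamma'-\gamma_0'|\,ds\;.
$$
Since ovals may be translated, $\Delta(\gamma)$ dominates the uniform distance
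and the Hausdorff distance from $\gamma$ to the family of ovals.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every closed $W^{2,2}$ curve
$\gamma$ of length $2\pi$, in any dimension, satisfies
\begin{equation}\label{mainineq}
\lambda(\gamma)\;\ge\;1+\frac1C\,\frac{\Delta^2}{\log^3(2+1/\Delta)}\,,
\qquad \Delta=\Delta(\gamma)\;.
\end{equation}
The remainder cannot be replaced by a function of larger order as
$\Delta\to0$. This remains so if only planar, analytic, strictly convex curves
are considered, and if $\Delta$ is replaced by the Hausdorff distance to the
family of ovals.
\end{thm}

We also find the optimal remainder for the vector field $\psi=\phi\gamma'$,
where $\phi$ is a trial function. In terms of the $H^1$ distance $d$ from
$\psi$ to the minimizers, it is $d^4\log(2+1/d)$. The precise statements are
Thms.~\ref{Stability} and~\ref{Optimality}, which together contain
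Thm.~\ref{main}.

Here is an informal explanation of these functions. Take a thin oval with
$|A|=1$, $|B|=b\ll1$, $A\perp B$. Multiply its eigenfunction by $1+c$ on one
long side and by $1-c$ on the other, and let the curve adjust. The terms of
order $c^2b$ in the energy cancel, leaving $c^2b^2\log(1/b)$. The curve moves
by about $cb\log^2(1/b)$. The choice $c=b$ produces both remainders.

Our proof follows the scheme of Bianchi and Egnell \cite{BE}: compactness
reduces the problem to a neighborhood of the minimizers. This step uses the
theorem of \cite{S2}, which we do not reprove, and the constant $C$ is not
explicit. Near a fixed oval the second variation suffices, and
Section~\ref{sec-oval} is essentially the result of \cite{BT}. The new work is
at the di-gon, where the constraint is not differentiable. Quartic remainders
are known for other inequalities with a degenerate second variation, see
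\cite{F}, but we cannot use a Taylor expansion here.

Instead, we complete a square in a way that is exact at the tips of the curve
(Section~\ref{sec-apriori}). If the eigenfunction has different amplitudes on
the two sides of the di-gon, this leads to a positive definite limit problem
(Section~\ref{sec-unequal}). If the amplitudes are asymptotically equal, the
limit problem is degenerate. We then obtain positivity from the monotonicity
of $\psi\mapsto\psi/|\psi|$, summed over many length scales
(Section~\ref{sec-equal}). Section~\ref{sec-opt} constructs the curves that
show optimality.

\section{The Relaxed Problem and Its Minimizers}\label{sec-relaxed}

Let $S^1=\R/2\pi\Z$. Integrals are over $S^1$ unless indicated otherwise, and
$\|\cdot\|$ is the $L^2$ norm. We write
$$
\|\psi\|_{H^1}^2=\|\psi'\|^2+\|\psi\|^2\,,\qquad
Q(\psi)=\|\psi'\|^2-\|\psi\|^2\;.
$$

\begin{defn}
A pair $(\psi,t)$ is admissible if $\psi\in H^1(S^1;\R^n)$, $t$ is a
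measurable field of unit vectors, $\psi=|\psi|\,t$, and $\int t=0$.
\end{defn}

If $\phi>0$ is the principal eigenfunction of $\gamma$, then
$(\phi\gamma',\gamma')$ is admissible and
$Q(\phi\gamma')=(\lambda-1)\|\phi\|^2$; see \cite{BL,BT}. In general, $\psi$
belongs to an admissible pair exactly when it satisfies the weak loop
condition of \cite{D},
$$
\Bigl|\int_{\{\psi\ne0\}}\psi/|\psi|\Bigr|\le{\rm meas}\,\{\psi=0\}\;.
$$
Indeed, every vector of length at most ${\rm meas}\,Z$ is the integral of a
unit field over~$Z$. For admissible pairs and vectors $\chi\ne0$ we will often
use
\begin{equation}\label{sgn}
\bigl|\,t-\chi/|\chi|\,\bigr|\le 2\,|\psi-\chi|/|\chi|\,,
\end{equation}
which follows from $|\chi|t-\chi=(|\chi|-|\psi|)t+\psi-\chi$.

Let $\cH$ be the space of fields $A\cos s+B\sin s$. Let $\cE$ be the union of
$\cH$ and the set of fields
$$
\bigl(\sin(s-s_0)+c\,|\sin(s-s_0)|\bigr)A\,,\qquad
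|c|\le1\,,\ s_0\in S^1\,,\ A\in\R^n\;.
$$
Define
$$
d(\psi):=\inf_{\psi_0\in\cE}\|\psi-\psi_0\|_{H^1}\,,\qquad
\Delta(t):=\inf_{0\ne\omega\in\cH}\bigl\|\,t-\omega/|\omega|\,\bigr\|_{L^1}\;.
$$
Since the di-gon is a limit of ovals, $\Delta(\gamma')$ is the quantity in
Thm.~\ref{main}. We use the following result, \cite[Thm.~5.1]{S2}.

\begin{thm}[Suragan]\label{Sur}
Every admissible pair satisfies $Q(\psi)\ge0$, with equality if and only if
$\psi\in\cE$.
\end{thm}

Our results are these.

\begin{thm}[Stability]\label{Stability}
There is an absolute constant $C$ such that all admissible pairs with
$\|\psi\|_{H^1}=1$ satisfy, with $d=d(\psi)$ and $\Delta=\Delta(t)$,
$$
C\,Q(\psi)\ge d^4\log(2+1/d)\qquad\mbox{and}\qquad
C\,Q(\psi)\ge \frac{\Delta^2}{\log^3(2+1/\Delta)}\;.
$$
\end{thm}

\begin{thm}[Optimality]\label{Optimality}
For small $b>0$ there are planar, analytic, strictly convex closed curves
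$\gamma_b$ of length $2\pi$, and admissible pairs $(\psi_b,\gamma_b')$ with
$\|\psi_b\|_{H^1}=1$, such that
$$
Q(\psi_b)\le Cb^4\log(1/b)\,,\qquad
\lambda(\gamma_b)-1\le Cb^4\log(1/b)\,,\qquad d(\psi_b)\ge b/C\,,
$$
and the Hausdorff distance from $\gamma_b$ to every oval is at least
$b^2\log^2(1/b)/C$.
\end{thm}

For $\psi=\phi\gamma'$ with $\|\psi\|_{H^1}=1$ we have
$Q(\psi)=(\lambda-1)/(\lambda+1)$, so Thm.~\ref{Stability} implies
(\ref{mainineq}). Both remainders are increasing functions. Hence
Thm.~\ref{Optimality} shows that they are attained up to a constant factor.

To get a constant independent of $n$, we regard $\R^n$ as a subspace of
$\ell^2$. The Arzel\`a--Ascoli theorem is still available \emph{up to
rotations}. Namely, let $f_j$ be bounded and locally equicontinuous on an open
subset of $S^1$, and let $(s_l)$ be dense in that set. Apply orthogonal maps
that fix $e_1,e_2$ and move $f_j(s_l)$ into the span of $e_1,\dots,e_{l+2}$
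for all~$l$. Then a subsequence converges locally uniformly.

For fixed $n$, the next lemma is \cite[Cor.~5.2]{S2}.

\begin{lemma}\label{compact}
If $(\psi_j,t_j)$ is admissible in $\R^{n_j}$, $\|\psi_j\|=1$, and
$Q(\psi_j)\to0$, then $d(\psi_j)\to0$.
\end{lemma}

\Pf{Proof}
Minimize $\|\psi'\|^2$ among admissible $\ell^2$-valued fields with
$\|\psi\|=1$, and call the infimum $\lambda_0\le1$. Up to rotations, any
minimizing sequence has a subsequence with a uniform limit $\psi$, along which
the unit fields converge weakly. Their limit has mean zero, has modulus at
most~1, and equals $\psi/|\psi|$ where $\psi\ne0$. So $\psi$ satisfies the
weak loop condition. It is thus a minimizer, and the convergence holds
in~$H^1$.

Every minimizer has values in a finite dimensional space, by the following
argument from \cite{D}. Setting $\psi=0$ on a component of $\{\psi\ne0\}$
preserves admissibility. So the Rayleigh quotient of each component is at
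most~1, its length is at least $\pi$, and there are at most two components. If
$t$ is not constant on a component, then $\int f\,(1-t\otimes t)$ is
invertible for a suitable bump function $f\ge0$ supported there. The
multiplier rule then gives
$\psi''+\lambda_0\psi+(1-t\otimes t)\mu/|\psi|=0$ on that component, with a
constant vector~$\mu$. Hence $\psi$ stays in the span of $\mu$, $\psi(s_0)$,
$\psi'(s_0)$.

By Thm.~\ref{Sur}, $\lambda_0=1$ and all minimizers lie in $\cE$. So
$(\psi_j)$ is a minimizing sequence. The lemma follows, because the orthogonal
projection onto $\R^{n_j}$ maps $\cE$ into~$\cE$.
\qed

\Pf{Reduction of Thm.~\ref{Stability} to sequences}
Suppose that one of the inequalities fails with $C=j$ for a pair
$(\psi_j,t_j)$. The right hand sides are bounded, so $Q(\psi_j)\to0$. By
Lemma~\ref{compact}, after rotations and passage to a subsequence, $\psi_j$
converges in $H^1$ to a nonzero $\psi_\infty\in\cE$ with values in~$\R^2$.

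From here through Section~\ref{sec-equal} we drop the index $j$. The symbols
$\lesssim$, $C$, $O(\cdot)$, $o(\cdot)$ refer to large $j$, with constants
independent of~$j$. We obtain a contradiction if we prove, along a
subsequence,
\begin{equation}\label{goal}
d^4\lesssim Q/\log(1/Q)\qquad\mbox{and}\qquad
\Delta^2\lesssim Q\log^3(1/Q)\,,
\end{equation}
where both right hand sides are read as 0 if $Q=0$. We may shift $s$, apply
orthogonal maps, and multiply $\psi$ by factors bounded above and below. So
there are two cases:
$$
\psi_\infty=(a\cos s,\,a^{-1}\sin s),\ \ a\ge1\,;\qquad\quad
\psi_\infty=(\sin s+c_*|\sin s|)\,e_1,\ \ 0\le c_*\le1\;.
$$
Props.~\ref{P-oval}, \ref{P-unequal} and \ref{P-equal} prove (\ref{goal}) in
the first case, for $c_*>0$, and for $c_*=0$, respectively.

\section{Stability near an Oval}\label{sec-oval}

We include a short proof of the nondegeneracy found in \cite{BT}. The change
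of variables in it is the projective symmetry of \cite{BM}.

\begin{prop}\label{P-oval}
If $\psi_\infty=(a\cos s,a^{-1}\sin s)$, then $d^2+\Delta^2\lesssim Q$. In
particular (\ref{goal}) holds.
\end{prop}

\Pf{Proof}
Write $\psi=\omega+w$ with $\omega\in\cH$ and $w\perp\cH$. Then
$Q(\psi)=Q(w)$, and $d+\Delta\lesssim\|w\|_{H^1}$ by (\ref{sgn}). Suppose that
$Q(w)=o(\|w\|_{H^1}^2)$ along a subsequence with $w\neq0$. Up to rotations,
$w/\|w\|_{H^1}$ converges uniformly, and weakly in $H^1$, to some
$w_*\perp\cH$ with $\|w_*\|^2=\frac12$ and $Q(w_*)\le0$. Write
$\psi_\infty=\rho T$ with $\rho=|\psi_\infty|$. Linearizing
$\int t=0=\int\omega/|\omega|$ gives
\begin{equation}\label{lincon}
\int\rho^{-1}(1-T\otimes T)\,w_*=0\;.
\end{equation}
We show that $Q(w_*)>0$, a contradiction.

The part of $w_*$ that changes sign under $s\mapsto s+\pi$ has only
frequencies $\ge3$, and does not contribute to (\ref{lincon}). So we may
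assume that $w_*$ is $\pi$-periodic. A nonzero component of $w_*$ orthogonal
to $\R^2$ changes sign, by (\ref{lincon}). Its nodal intervals are then
shorter than $\pi$, so it makes a positive contribution to~$Q$.

Identify $\R^2$ with $\C$ and write $T=e^{i\alpha}$. Then
$ds=\rho^2\,d\alpha$ and $\rho''+\rho=\rho^{-3}$. The planar part of $w_*$ is
$\rho\,(f+ig)\,e^{i\alpha}$, with real $f,g$ that change sign under
$\alpha\mapsto\alpha+\pi$. Its contribution to $Q$ is
$$
\int\bigl((f_\alpha-2g)^2+g_\alpha^2-4g^2\bigr)\,d\alpha
=\int(f_\alpha-2g)^2\,d\alpha+4\pi\sum_{l\ge0}(2l-1)(2l+3)|g_l|^2\,,
$$
where $g=2\,{\rm Re}\sum_{l\ge0}g_le^{i(2l+1)\alpha}$. We have
$\rho^2=\sum_{l\in\Z}\varrho^{|l|}e^{2il\alpha}$ with
$\varrho=\frac{a^2-1}{a^2+1}$. Condition (\ref{lincon}) says
$\int ge^{-i\alpha}\rho^2\,d\alpha=0$, that is, $z+\varrho\bar z=0$ for
$z=\sum_{l\ge0} g_l\varrho^l$. Hence $z=0$, and
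$$
|g_0|^2\le\sum_{l\ge1}\frac{\varrho^{2l}}{(2l-1)(2l+3)}\;
\sum_{l\ge1}(2l-1)(2l+3)|g_l|^2\;.
$$
The first sum equals $\frac13$ at $\varrho=1$, so it is less than $\frac13$.
The contribution is therefore positive unless $f=g=0$.
\qed

\section{An Identity and A-priori Estimates near the Di-gon}
\label{sec-apriori}

Split off the first coordinate: $\psi=(x,y)$ and $t=(p,q)$, with $x,p$ scalar.
Put $r=|\psi|$, so that $r'=t\cdot\psi'$ almost everywhere. Let
$S_+=(0,\pi)$, $S_-=(-\pi,0)$, $I=[-\frac\pi2,\frac\pi2]$, and let
$\sigma=\pm1$ on~$S_\pm$. The words `even' and `odd' refer to the reflection
$s\mapsto\pi-s$, and $f_\ev$, $f_\od$ are the even and odd parts of~$f$. Thus
$\sin s$ and $\sigma$ are even, and $\cos s$ is odd.

\begin{lemma}\label{L-id}
For an admissible pair and $c\in\R$, let
$E=(E_x,E_y):=\psi'-(e_1+ct)\cos s$. Then
\begin{equation}\label{id1}
Q(\psi)=\|E\|^2-\|\psi-(e_1+ct)\sin s\|^2+4c\int p\sin^2s\;.
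\end{equation}
\end{lemma}

\Pf{Proof}
Expand both squares. The terms linear in $\psi$ are $-2\int(x+cr)'\cos s$ and
$-2\int(x+cr)\sin s$, which are equal. So the difference of the two squares is
$Q+2c\int p\cos2s$. Now use $\int p=0$.
\qed

\medskip
Assume from now on that $\psi_\infty=(\sin s+c_*|\sin s|)e_1$. We first
normalize the sequence. Let $U(a)=\frac1\pi\int\psi(s+a)\sin s\,ds$. The
function $(\psi(a)-\psi(a+\pi))\cdot U(a)$ converges uniformly to $\sin2a$, so
it has a zero $a=o(1)$. Shift by this $a$, and rotate and scale so that $U$
becomes $e_1$. Put $c=\frac14\int x$, so that $c\to c_*$. If $c<0$, replace
$\psi(s),t(s)$ by $-\psi(s+\pi),-t(s+\pi)$, which changes the sign of~$c$. Let
$$
R=(1+c\sigma)|\sin s|\,,\qquad w=(\xi,y):=\psi-\sigma Re_1\,,\qquad
\theta:=t-\sigma e_1\;.
$$
Then $c\ge0$, $w\to0$ in $H^1$, and
\begin{equation}\label{gauge}
\int\xi=\int\xi\sin s=0\,,\qquad \xi(0)=\xi(\pi)\,,\qquad \int y\sin s=0\;.
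\end{equation}
We have $E=w'-c\,\theta\cos s$ and $p-\sigma=-\sigma|\theta|^2/2$. So
$\int p=0$ says that
\begin{equation}\label{balance}
\int_{S_+}|\theta|^2=\int_{S_-}|\theta|^2\,,
\end{equation}
and (\ref{id1}) becomes
\begin{equation}\label{id2}
Q=\|E\|^2-\|w\|^2+2c\int w\cdot\theta\sin s
-\int(c^2+2c\sigma)\,|\theta|^2\sin^2s\;.
\end{equation}
Define
$$
\eta:=\|E\|+\|w\|_\infty+\|\theta\sin s\|\,,\qquad L:=\log(1/\eta)\,,\qquad
\Lambda:=\min\{L,1/c\}\;.
$$
By (\ref{sgn}) and (\ref{balance}), $\theta\to0$ in $L^2$, and so $\eta\to0$.
By (\ref{id2}), $Q\lesssim\eta^2$. If $\eta=0$, then $d=\Delta=0$; so we
assume $\eta>0$. From (\ref{sgn}) we also get
\begin{equation}\label{ptw}
|\theta|\lesssim\min\{1,\|w\|_\infty/|\sin s|\}\quad
\mbox{on $S_+$, and on all of $S^1$ if $c\le\frac12$}\;.
\end{equation}

\begin{lemma}\label{L-apriori}
{\em(a)} For $a<b$ in $I$,
$$
|y(a)|+c\int_a^b|q|\cos s\le|y(b)|+\int_a^b|E_y|\;.
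$$
The mirror image of this inequality under $s\mapsto\pi-s$ also holds.

{\em(b)} $\|\theta\|^2\lesssim\eta$ and $\|\theta\|_{L^1}\lesssim\eta\Lambda$.

{\em(c)} $c\,\|\theta\|^2\lesssim\eta/L$. Consequently
$d^2\lesssim\eta^2+c\eta/L$.

{\em(d)} $\|\xi\|\le\frac12\|E_x\|+Cc\|\theta\|^2$ and
$\|\xi\|_\infty\lesssim\|E_x\|+c\|\theta\|^2$.
\end{lemma}

\Pf{Proof}
(a) We have $y'=cq\cos s+E_y$ and $y=rq$. Hence
$\bigl|\,|y|'-c|q|\cos s\bigr|\le|E_y|$ where $y\ne0$. The same holds almost
everywhere on $\{y=0\}$, since $y'=0$ there.

(b) The first bound follows from (\ref{ptw}) and (\ref{balance}). By (a) and
$\|q\sin s\|\le\eta$, we have $c\|q\|_{L^1}\lesssim\eta$. As
$|\theta|\le|q|+|\theta|^2/2$, this gives $c\|\theta\|_{L^1}\lesssim\eta$. If
$c\le\frac12$, then also $\|\theta\|_{L^1}\lesssim\eta L$, by (\ref{ptw}).

(c) Let $\delta$ be the maximum of $|y|$ on $\{|\sin s|\le\sqrt\eta\}$. Say it
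is attained near $s=0$. For $2\sqrt\eta\le s\le\eta^{1/4}$ we have
$r\lesssim s$, and $|y|\ge\delta-C\eta^{9/8}$ by~(a). Therefore
$\eta\gtrsim c\int|q|\gtrsim cL(\delta-C\eta^{9/8})$, and so
$c\delta\lesssim\eta/L$. It remains to show that
\begin{equation}\label{tip}
\|\theta\|^2\lesssim\delta+\eta^{3/2}\;.
\end{equation}
Recall that $x(0)=x(\pi)$.

Suppose first that $x(0)>\eta^2$. On $[0,\frac\pi2]$, as long as $x>0$, we
have $x'\ge\cos s-|E|$, and so $x>\eta^2+s/2-\eta\sqrt s\ge s/4$. The same
argument applies from $s=\pi$, so $x\gtrsim\sin s$ on $S_+$. There
$|\theta|\le2|y|/x$ by (\ref{sgn}). Integrating
$\min\{1,|y|^2/\sin^2s\}$ and using (\ref{balance}) gives (\ref{tip}).

Suppose next that $x(0)\le\eta^2$. Then $r+x\le\delta+2\eta^2$ at $0$ and
at~$\pi$. On $S_-$ we have
$$
(r+x)'=\theta\cdot\psi'=\theta\cdot E+\tfrac12(1+c)|\theta|^2\cos s\;.
$$
Multiply by $\cos s$ and integrate by parts. Since $(r+x)\sin s\le0$ on $S_-$,
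$$
\tfrac12\int_{S_-}|\theta|^2\cos^2s\le2\delta+4\eta^2+\eta\|\theta\|\;.
$$
Together with $\|\theta\sin s\|\le\eta$, (b), and (\ref{balance}), this gives
(\ref{tip}). The bound on $d$ follows from
$d\le\|w\|_{H^1}+|c-1|_{\phantom{1}}\!\cdot C\,{\bf1}_{\{c>1\}}$ and
$\|w\|_{H^1}\lesssim\eta+c\|\theta\|$. Here the extra term for $c>1$ is
$O(\eta)$. Indeed, in that case $x=(c-1)|\sin s|+\xi$ on $S_-$, so
$c-1>2\eta$ would force $p>0$ on an interval of fixed length around
$-\frac\pi2$, contradicting $\|\theta\|\to0$.

(d) We have $\xi'=E_x+c(p-\sigma)\cos s$, and the last term has $L^1$ norm at
most $c\|\theta\|^2$. As $\int\xi=0$, the second bound follows. By
(\ref{gauge}), the Fourier series of $\xi_\ev$ has only frequencies $\ge2$.
Also $\xi_\od$ vanishes at the multiples of $\frac\pi2$, so on each quarter of
$S^1$ it has a sine series with frequencies $\ge2$. In both series, each
coefficient is a coefficient of the derivative divided by the frequency. This
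gives the first bound.
\qed

\section{The Di-gon with Unequal Amplitudes}\label{sec-unequal}

\begin{prop}\label{P-unequal}
If $c_*>0$, then $Q\gtrsim\eta^2$, and (\ref{goal}) holds.
\end{prop}

\Pf{Proof}
Lemma~\ref{L-apriori} gives $d^2\lesssim\eta/L$ and
$\Delta\le\|\theta\|_{L^1}\lesssim\eta$. So (\ref{goal}) follows once we know
$Q\gtrsim\eta^2$. Suppose instead that $Q=o(\eta^2)$ along a subsequence. By
Lemma~\ref{L-apriori}(c), $\|\theta\|^2=o(\eta)$. Then (\ref{id2}) and
Lemma~\ref{L-apriori}(d) give
\begin{equation}\label{prelim}
\tfrac34\|E_x\|^2+\|E_y\|^2-\|y\|^2+2c\int y\cdot q\sin s
-\int(c^2+2c\sigma)|\theta|^2\sin^2s\le o(\eta^2)\;.
\end{equation}

\emph{Step 1: The limit problem.}
Away from $0$ and $\pi$, the functions $y/\eta$ are bounded in $H^1$. Up to
rotations and a subsequence, they converge there locally uniformly to some
$y_*$. We may also assume $E_y/\eta\to E_*$ and
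$\eta^{-1}q\sin s\to q_*\sin s$ weakly in $L^2$. On $S_\pm$,
\begin{equation}\label{limeq}
y_*=(1\pm c_*)|\sin s|\,q_*\,,\qquad y_*'=c_*q_*\cos s+E_*\;.
\end{equation}
By Lemma~\ref{L-apriori}(b), $q_*\in L^1$. So $y_*$ has one-sided limits at
the ends of $S_+$, and they vanish because $y_*/\sin s\in L^1(S_+)$. By
Lemma~\ref{L-apriori}(a),
$$
\limsup\ \frac1\eta\Bigl(\sup_{|s|\le\eps}|y|+c\int_{-\eps}^\eps|q|\cos s\Bigr)
\le2\bigl(|y_*(\eps)|+\sqrt{2\eps}\bigr)\,,
$$
which tends to 0 with $\eps$. The same holds near $\pi$. Hence
$y/\eta\to y_*$ uniformly, $y_*(0)=y_*(\pi)=0$, and
\begin{equation}\label{limcon}
\int q_*=0\,,\qquad \int y_*\sin s=0\;.
\end{equation}
On $S_+$, the fields $\eta^{-1}\theta\sin s$ converge boundedly and pointwise
to $(0,q_*\sin s)$. On $S_-$, the last term of (\ref{prelim}) has the positive
coefficient $2c-c^2$, and $|\theta|\ge|q|$. By lower semicontinuity and
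(\ref{limeq}), we get $J_++J_-\le0$, where
$$
J_\pm:=\int_{S_\pm}\bigl(|E_*|^2-(1\pm2c_*)|q_*|^2\sin^2s\bigr)\;.
$$

\emph{Step 2: The side $S_-$.}
As in Lemma~\ref{L-apriori}(a), it follows from (\ref{limeq}) that
$|y_*(s)|\le\int_s^0|E_*|=o(|s|^{1/2})$ as $s\uparrow0$, and likewise at
$-\pi$. We may therefore integrate by parts, and obtain
\begin{equation}\label{Jminus}
J_-=\int_{S_-}\bigl(|y_*'|^2-|y_*|^2+c_*|q_*|^2\bigr)
\ge c_*\int_{S_-}|q_*|^2\ge\frac{c_*}\pi\Bigl|\int_{S_-}q_*\Bigr|^2\;.
\end{equation}
For $c_*=1$ the identity is immediate, because $y_*=0$ on $S_-$.

\emph{Step 3: The side $S_+$.}
Put $\nu=c_*/(1+c_*)$, $q_0=q_*(\frac\pi2)$, $k=q_*-q_0$, and
$z=(1+c_*)k\sin s$. Then $z$ vanishes at $0,\frac\pi2,\pi$, and
$E_*=q_0\cos s+V$ with $V=z'-\nu z\cot s$. With all integrals over $S_+$,
integration by parts gives
\begin{gather*}
\int V\cos s=\int\bigl((1+2c_*)\sin^2s-c_*\bigr)k\,,\\
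\int|V|^2=\int|V+z\tan s|^2+(1+2\nu)\int|z|^2\;.
\end{gather*}
Since $(1+2c_*)|k|^2\sin^2s=(1-\nu^2)|z|^2$, we conclude that
\begin{equation}\label{Jplus}
J_+\ge-c_*\pi|q_0|^2-2c_*\,q_0\cdot\!\int k+2\nu\int|z|^2
\ge-\frac{c_*}\pi\Bigl|\int q_*\Bigr|^2+2\nu\int|z|^2\;.
\end{equation}

\emph{Step 4: Conclusion.}
By (\ref{limcon}), (\ref{Jminus}), (\ref{Jplus}) and $J_++J_-\le0$, we have
$z=0$, and $q_*$ is constant on $S_-$. So $q_*=\sigma q_0$. Then
$\int y_*\sin s=\pi q_0$, whence $q_0=0$. Thus $\|y\|_\infty=o(\eta)$ and
$\int_{S_+}|\theta|^2\sin^2s=o(\eta^2)$. Now (\ref{prelim}) gives
$\|E\|+\|\theta\sin s\|=o(\eta)$, and Lemma~\ref{L-apriori}(d) gives
$\|\xi\|_\infty=o(\eta)$. This contradicts the definition of~$\eta$.
\qed

\section{The Di-gon with Equal Amplitudes}\label{sec-equal}

In this section $c\to0$. So $\Lambda\to\infty$, and (\ref{ptw}) holds on all
of~$S^1$.

\begin{prop}\label{P-equal}
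Let $c_*=0$, $\beta=y_\od(0)$, and $\omega=(\sin s,\beta\cos s)$. Then
\begin{equation}\label{equalest}
c^2\eta^2\Lambda\lesssim Q\,,\qquad
\|\psi-(1+c\sigma)\omega\|_\infty^2\lesssim LQ\,,
\end{equation}
and (\ref{goal}) holds.
\end{prop}

We begin by completing one more square. Put
\begin{gather*}
F:=y_\ev'-cq_\ev\cos s\,,\qquad G:=y_\od'-cq_\od\cos s+y_\od\tan s\,,\\
\Gamma:=4\int(y\cdot q+p\sin s)\sin s\;.
\end{gather*}
As $y_\od(\pm\frac\pi2)=0$, Hardy's inequality shows that $G\in L^2$.
Orthogonality of even and odd functions and an integration by parts give
\begin{equation}\label{Ey}
\|E_y\|^2=\|F\|^2+\|G\|^2+\|y_\od\|^2+2c\int y_\od\cdot q_\od\sin s\;.
\end{equation}
Inserting this into (\ref{id1}), we find
\begin{equation}\label{id3}
\begin{split}
Q={}&\|E_x\|^2-\|x-(1+cp)\sin s\|^2+\|G\|^2+\|F\|^2-\|y_\ev\|^2\\
&+c\,\Gamma-2c\int y_\ev\cdot q_\ev\sin s-c^2\|q\sin s\|^2\;.
\end{split}
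\end{equation}
Like (\ref{id1}), this holds for every admissible pair and every~$c$.

Next we decompose $y$. Let $v=\frac1\pi\int\sigma F\cos s$ and $k=q_\ev-v$.
Define the even function $h$ by $h'=F-\sigma v\cos s$ and $h(0)=0$. On $I$,
let $\zeta(s)=\beta+c\int_0^sq_\od$. Define $u$ and $g$ by
\begin{equation}\label{decomp}
y_\ev=Rv+u+h\,,\qquad y_\od=\zeta\cos s+g\quad\mbox{on }I\;.
\end{equation}
Then $(g/\cos s)'=G/\cos s$ and $g(0)=0$. So on $I$ we have
\begin{equation}\label{basic}
u'=ck\cos s\,,\quad\ \zeta'=cq_\od\,,\quad\
|h|\le\|h'\|\,|s|^{1/2}\,,\quad\ |g|\le\|G\|\,|s|^{1/2}\;.
\end{equation}
The choice of $v$ and the constraint $\int q=0$ give
\begin{equation}\label{vfacts}
\|F\|^2=\pi|v|^2+\|h'\|^2\,,\qquad \int h\,|\sin s|=0\,,\qquad
\int_Ik=-\pi v\;.
\end{equation}

We will not need to know the shape of the curve at its tips. The following
two facts are enough. Let $\tau^2=p_\od^2+|q_\ev|^2$. Take even and odd parts
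in $\psi=rt$, and use $p_\ev p_\od+q_\ev\cdot q_\od=0$ (from $|t|=1$) and
$|r_\od|\le r_\ev$. This gives
\begin{equation}\label{mono}
x_\od p_\od+y_\ev\cdot q_\ev=r_\ev\tau^2\,,\qquad
y_\od\cdot q_\od\ge r_\ev|q_\od|^2-r_\ev|q_\od||q_\ev|
\ge-\tfrac14r_\ev\tau^2\;.
\end{equation}

Let $I_0=\{|s|\le\eta^{1/4}\}$ and $I_1=I\setminus I_0$. Define
$$
M=\int_{I_0}r_\ev\tau^2+\int_{I_1}\frac{|u|^2}{|s|}\,,\qquad
K=\int_{I_1}\frac{|\zeta|^2}{|s|}\,,
$$
$$
N_0^2=\|E_x\|^2+\|G\|^2+\|h'\|^2+M+c^2K\,,\qquad
N^2=N_0^2+c^2\eta^2+|v|^2/L\;.
$$
Our aim is to prove $Q\gtrsim N^2$.

We record some rough bounds. By (\ref{ptw}), (\ref{Ey}) and
Lemma~\ref{L-apriori}(b),
\begin{equation}\label{rough}
|v|+\|h'\|+\|G\|+\|u\|_\infty+\|\zeta\|_\infty\lesssim\eta\,,\qquad
N\lesssim\eta\sqrt L\,,\qquad \|\xi\|_\infty\lesssim N\,;
\end{equation}
the last bound uses Lemma~\ref{L-apriori}(d). The oscillations of $u$ and
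$\zeta$ are $O(c\eta\Lambda)$, by (\ref{basic}) and
Lemma~\ref{L-apriori}(b). Also $\inf_{I_1}|u|\lesssim N$. Hence
\begin{equation}\label{sup}
\|u\|_\infty+\|y-\beta\cos s\|_\infty\lesssim\sqrt L\,N+c\eta\Lambda
\lesssim LN\;.
\end{equation}
Since $r_\ev\ge|x_\ev|\ge R-\|\xi\|_\infty$, we have $r_\ev\gtrsim|s|$ on $I$
wherever $|s|\ge CN$. Using $\tau\le1$ on the remaining set, we get for
$a\le\eta^{1/4}$
\begin{equation}\label{inner}
\int_{|s|\le a}\tau\lesssim N+\sqrt{M\log(2+a/N)}\,,\qquad
\int_{I_0}|s|^{1/2}\tau\lesssim\eta^{1/8}N\;.
\end{equation}

On $I_1$ and its mirror image, $q$ differs from $y/\sqrt{R^2+|y|^2}$ by
$O(\eta\|\xi\|_\infty/\sin^2s)=O(\eta^{1/2}N)$. The map
$y\mapsto y/\sqrt{R^2+|y|^2}-y/R$ changes sign with $y$, and on
$\{|y|\le\eta\}$ its Lipschitz constant is $O(\eta^2/R^3)=O(\eta^{5/4})$. Also
$\|y_\ev\|_\infty\lesssim LN$ by (\ref{sup}). Taking even and odd parts, we
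obtain
\begin{equation}\label{outer}
k=\frac{u+h}R+O(\eta^{1/2}N)\,,\qquad
q_\od=\frac{\zeta\cos s+g}R+O(\eta)\qquad\mbox{on }I_1\;.
\end{equation}
From (\ref{inner}) and (\ref{outer}) it follows that
\begin{equation}\label{sk}
\int_I|s|\,|k|\lesssim N\;.
\end{equation}

\begin{lemma}\label{L-small}
With $u_\pm=u(\pm\frac\pi2)$, we have
$$
|u_+|+|u_-|+\|u\|+\int_{I_1}|u|\,|s|^{-1/2}+c\eta\;\lesssim\;N/\sqrt\Lambda\;.
$$
Moreover, $N\lesssim N_0$.
\end{lemma}

\Pf{Proof}
Let $f=(u,c\zeta)$, so that $\int_{I_1}|f|^2/|s|\le N^2$. By (\ref{basic}) and
(\ref{outer}), $|f'|\lesssim c|f|/|s|+cN|s|^{-1/2}$ on~$I_1$. By
Cauchy--Schwarz,
$$
|f(s)-f(\pm\tfrac\pi2)|\lesssim cN\sqrt{\log(2/|s|)}
\qquad\mbox{for }s\in I_1\,,\ \pm s>0\;.
$$
Square this and integrate against $ds/|s|$ over
$e^{-\Lambda/4}<\pm s<1$, which is part of $I_1$. We get
$\Lambda|f(\pm\frac\pi2)|^2\lesssim N^2+c^2\Lambda^2N^2\le2N^2$. Therefore
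$$
|f(s)|\lesssim N\Lambda^{-1/2}\sqrt{\log(2/|s|)}\qquad\mbox{on }I_1\;.
$$
On $I_0$ we have $|f|\lesssim LN$. This proves the bounds on $u$, and also
$c\|\zeta\|_{L^2(I)}\lesssim N/\sqrt\Lambda$. By (\ref{basic}),
(\ref{vfacts}) and (\ref{sk}), $\pi cv=u_--u_++O(cN)$. So
$c|v|\lesssim N/\sqrt\Lambda$, and then
$c\|y\|\lesssim N/\sqrt\Lambda$ by (\ref{decomp}).

The bound on $c\eta$ now follows from
\begin{equation}\label{etabound}
\eta\lesssim N+|v|+\|y\|\;.
\end{equation}
To prove (\ref{etabound}), note that $|y'|\le|E_y|+Cc\eta$ on
$[\frac\pi4,\frac{3\pi}4]$. With Lemma~\ref{L-apriori}(a) this gives
$\|y\|_\infty\lesssim\|y\|+\|E_y\|+c\eta$. By (\ref{Ey}),
$\|E_y\|\lesssim N+|v|+\|y\|+\sqrt c\,\eta$. Finally,
$\|E_x\|+\|\xi\|_\infty\lesssim N$, and
$\|\theta\sin s\|\lesssim\|w\|_\infty$ by (\ref{ptw}). The term
$\sqrt c\,\eta$ is absorbed on the left.

It remains to bound $v$. By (\ref{vfacts}) and (\ref{outer}),
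$$
|v|\lesssim N+\sqrt{LM}+\int_{I_0}\tau\;.
$$
If $N\ge\eta^2$, the integral is $O(N+\sqrt{LM})$ by (\ref{inner}). If
$N<\eta^2$, then (\ref{etabound}) and (\ref{sup}) show that
$|\beta|\gtrsim\eta$, and that $r_\ev\ge|y_\od|\gtrsim\eta$ on $I_0$. In that
case $r_\ev\gtrsim|s|+\eta$ on $I_0$, and the integral is $O(\sqrt{LM})$.
Thus $|v|^2/L\lesssim M+N^2/L$. Together with $c\eta=o(N)$, this gives
$N\lesssim N_0$.
\qed

\begin{lemma}\label{L-even}
$\|F\|^2-\|y_\ev\|^2\ge\frac34\|h'\|^2+M/C-o(N^2)$.
\end{lemma}

\Pf{Proof}
By (\ref{gauge}), $\int(u+h)\sin s=-\pi cv$. With (\ref{decomp}) and
(\ref{vfacts}), this yields
$$
\|F\|^2-\|y_\ev\|^2=\|h'\|^2-\|u+h\|^2-2v\cdot\!\int u\,|\sin s|
+\pi c^2|v|^2\;.
$$
The function $h$ vanishes at $0$ and $\pi$. We have $\int h|\sin s|=0$, and
$\int h\sin s=o(N)$ by Lemma~\ref{L-small}. So its first sine coefficient on
each of $S_\pm$ is $o(N)$, and $\|u+h\|\le\frac12\|h'\|+o(N)$.

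Put $\bar u=\frac12(u_++u_-)$. By (\ref{basic}) and (\ref{sk}),
$\int u|\sin s|=4\bar u+O(cN)$. Since $u'=ck\cos s$, we also have
$\int_I(u-\bar u)\cdot k\cos s=0$. Using (\ref{vfacts}), (\ref{sk}) and
$\bar u=o(N)$, we obtain
$$
-2v\cdot\!\int u\,|\sin s|=\frac8\pi\,\bar u\cdot\!\int_Ik+o(N^2)
=\frac8\pi\int_Iu\cdot k\cos s+o(N^2)\;.
$$
By (\ref{outer}) and Lemma~\ref{L-small}, the integral over $I_1$ equals
$\int_{I_1}|u|^2/R+o(N^2)$. On $I_0$, (\ref{mono}) gives
$$
u\cdot k=r_\ev\tau^2-x_\od p_\od-q_\ev\cdot(Rv+h)-u\cdot v\;.
$$
By (\ref{inner}) and (\ref{sup}), the last two terms have $L^1(I_0)$ norm
$O(\eta^{1/8}L^2N^2)$.

It remains to estimate $x_\od p_\od$. By (\ref{gauge}), $x_\od(0)=0$. Hence
$|x_\od|\le N|s|^{1/2}+c\int_{I_0}|p_\od|$ on $I_0$, and (\ref{inner}) gives
$$
\int_{I_0}|x_\od p_\od|\lesssim\eta^{1/8}N^2
+c\Bigl(\int_{I_0}|p_\od|\Bigr)^2\;.
$$
Assume $c>0$, as otherwise we are done. By (\ref{ptw}),
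$|p_\od|\lesssim\eta^2/s^2$. So the region $|s|\ge\eta/c$ contributes
$O(c\eta)=O(N)$ to $\int_{I_0}|p_\od|$. In the remaining region we apply
(\ref{inner}), with $a/N\le c^{-2}$. Thus
$c(\int_{I_0}|p_\od|)^2\lesssim c\log(1/c)N^2=o(N^2)$.
\qed

\begin{lemma}\label{L-odd}
$c\,\Gamma\ge c^2K/C-o(N^2)$.
\end{lemma}

\Pf{Proof}
Let $\chi=(\sin s,y)$. Then
$$
y\cdot q+p\sin s=t\cdot\chi
=|\chi|-\tfrac12|\chi|\,\bigl|t-\chi/|\chi|\bigr|^2\;.
$$
Since $\psi-(1+c\sigma)\chi=(\xi,-c\sigma y)=O(N)$, (\ref{sgn}) gives
$|t-\chi/|\chi||\lesssim N/|\chi|$. Hence
\begin{equation}\label{Gam}
\Gamma+O(N^2)=4\int|\chi|\sin s
=4\int_0^\pi\frac{\sin s}{|\chi(s)|+|\chi(-s)|}\,
\bigl(|y(s)|^2-|y(-s)|^2\bigr)\,ds\;.
\end{equation}
The fraction is $\frac12+O(\min\{1,\eta^2/\sin^2s\})$. The last factor is
$O(\eta LN)$ by (\ref{sup}). So
$\Gamma=2\int\sigma|y|^2+O(N^2+\eta^2LN)$.

By (\ref{decomp}), $y_\ev$ differs from $v|\sin s|$ by $O(N)$ in $L^2$. So
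$\int\sigma|y_\ev|^2=O(\eta N)$. Similarly,
$\int\sigma|y_\od|^2=2\int_I\sigma|\zeta|^2\cos^2s+O(\eta N)$. Let
$m(s)=\int_{|s|}^{\pi/2}\cos^2$. Integrating by parts and using $c\eta=o(N)$,
we find
$$
c\,\Gamma=4c\int_I\sigma|\zeta|^2\cos^2s+o(N^2)
=8c^2\int_Im\,\zeta\cdot q_\od+o(N^2)\;.
$$
On $I_1$, (\ref{outer}) and (\ref{rough}) give
$\zeta\cdot q_\od=|\zeta|^2\cos s/R+O(\eta^2|s|^{-1/2})$. On $I_0$,
(\ref{mono}) and (\ref{ptw}) give
$$
\zeta\cdot q_\od\cos s=(y_\od-g)\cdot q_\od
\ge-\tfrac14r_\ev\tau^2-C\eta^2|s|^{-1/2}\;.
$$
Therefore $\int_Im\,\zeta\cdot q_\od\ge K/C-C(\eta^2+N^2)$. The lemma follows,
because $c^2(\eta^2+N^2)=o(N^2)$.
\qed

\Pf{Proof of Prop.~\ref{P-equal}}
We estimate the remaining terms of (\ref{id3}), using $c\eta=o(N)$. By
Lemma~\ref{L-apriori}(b),(d),
$$
\|x-(1+cp)\sin s\|\le\|\xi\|+c\eta\le\tfrac12\|E_x\|+o(N)\;.
$$
By (\ref{gauge}) and (\ref{sk}),
$\int y_\ev\cdot q_\ev\sin s=\int y_\ev\cdot k\sin s=O(\eta N)$. The last term
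of (\ref{id3}) is $O(c^2\eta^2)$. With Lemmas~\ref{L-small}--\ref{L-odd}, we
conclude that
$$
Q\ge N_0^2/C-o(N^2)\gtrsim N^2\;.
$$
Lemma~\ref{L-small} now gives the first bound in (\ref{equalest}). It also
shows that the middle member of (\ref{sup}) is $O(\sqrt L\,N)$. As
$\|\xi\|_\infty+c|\beta|\lesssim N$, the second bound follows.

We turn to (\ref{goal}). Put $\eps^2=Q\log(1/Q)$. Since $Q\lesssim\eta^2$, we
have $LQ\lesssim\eps^2$. By (\ref{sgn}) and $|\omega|\ge|\sin s|$,
$$
\Delta\lesssim\int\min\{1,\eps/|\sin s|\}\lesssim\eps\log(1/\eps)\,,
$$
which is the required bound on $\Delta$.

If $c\le\eta$, then $\Lambda=L$, and
$c^4\log(1/c)\le c^2\eta^2L\lesssim Q$. Hence $c^4\lesssim Q/\log(1/Q)$. The
bound on $d$ follows from
$$
d^2\le\|\psi-\omega\|_{H^1}^2=Q+2\|\psi-\omega\|^2\lesssim c^2+\eps^2\;.
$$
If $c>\eta$, then $Q\gtrsim c^2\eta^2\Lambda\ge\eta^4L$, and so
$\log(1/Q)\lesssim L$. By Lemma~\ref{L-apriori}(c),
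$d^4\lesssim\eta^4+c^2\eta^2/L^2\lesssim Q/L$, which again suffices.
\qed

\medskip
This completes the proof of Thm.~\ref{Stability}.

\section{Optimality of the Remainders}\label{sec-opt}

\Pf{Proof of Thm.~\ref{Optimality}}
In this section $b\to0$ and $L=\log(1/b)$. Let
$$
\omega=(\sin s,b\cos s)\,,\quad \rho=|\omega|\,,\quad
t_0=(p_0,q_0)=\omega/\rho\,,\quad H(s)=\int_0^sq_0\;.
$$
Then $\rho$ is comparable to $b+|\sin s|$. We have $H(-s)=-H(s)$,
$H(\pi-s)=H(s)$, and
$$
|H|\lesssim b\log(2+|\sin s|/b)\lesssim\rho\,,\qquad
H(\tfrac\pi2)=bL+O(b)\;.
$$
For a constant $\mu=O(b^2)$, to be chosen, define
$$
\psi=(x,y):=\bigl(\sin s+b\rho+\mu\,,\ b(1+H)\cos s\bigr)\;.
$$
Then $|\psi-\omega|\lesssim b\rho$. So $t=(p,q)=\psi/|\psi|$ is analytic and
$|t-t_0|\lesssim b$.

\emph{Closing the curve.}
As $x$ is even and $y$ is odd, $\int q=0$. Taylor expansion at $\omega$ gives
$$
\int p=\int\frac{b^2\cos^2s}{\rho^3}\,(b\rho+\mu-H\sin s)
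+O\Bigl(b^2+\frac{\mu^2}b\Bigr)
=\mu\int\frac{b^2\cos^2s}{\rho^3}+O\Bigl(b^2+\frac{\mu^2}b\Bigr)\;.
$$
The coefficient of $\mu$ is bounded below by a positive constant. By the
intermediate value theorem, $\int p=0$ for some $\mu=O(b^2)$, which we now
fix. Then $\gamma_b(s)=(X,Y)(s)=\int_0^st$ is a closed analytic curve. Its
tangent turns once, and $xy'-yx'=-b+O(b^2L)$ does not vanish. So $\gamma_b$ is
strictly convex. We let $\psi_b=\psi/\|\psi\|_{H^1}$.

\emph{The energy.}
Apply (\ref{id3}) with $c=b$. Here $y_\ev=q_\ev=0$, so
$Q\le\|E_x\|^2+\|G\|^2+b\,\Gamma$. We compute
$$
E_x=b\bigl((1-b^2)p_0-p\bigr)\cos s=O(b^2)\,,\qquad
G=b\,(q_0-q)\cos s=O(b^2)\;.
$$
Let $\chi=(\sin s,y)$. The sine of the small angle between $\psi$ and $\chi$
is $|y|\,|b\rho+\mu|/(|\psi||\chi|)\lesssim b^2/\rho$. As in the derivation of
(\ref{Gam}), this gives $\Gamma=4\int|\chi|\sin s+O(b^4)$. Since
$y(s)^2-y(-s)^2=4b^2H\cos^2s$, the last formula in (\ref{Gam}) shows that
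$\Gamma\lesssim b^3L$. Hence $Q(\psi)\lesssim b^4L$. Using $|\psi|$ as a trial
function, we also get $\lambda(\gamma_b)-1\lesssim b^4L$.

\emph{The distance to $\cE$.}
Fields in $\cH$ have mean zero, while $\int x\gtrsim b$. For the other fields
in $\cE$, the Fourier coefficients of $\sin s$ and $\cos s$ are parallel
vectors. For $\psi$ they are $e_1$ and $be_2$. So $d(\psi_b)\gtrsim b$.

\emph{The distance to the ovals.}
For a compact set, let $\mathsf h(a_1,a_2)$ be the maximum of $a_1X+a_2Y$ over
its points, and put
$$
\ell=\mathsf h(1,1)+\mathsf h(-1,1)-\mathsf h(1,-1)-\mathsf h(-1,-1)
-2\mathsf h(0,1)+2\mathsf h(0,-1)\;.
$$
The functional $\ell$ is Lipschitz in the Hausdorff distance. It vanishes on
all sets with a center of symmetry, and in particular on all ovals. So it
suffices to show $|\ell(\gamma_b)|\gtrsim b^2L^2$. The curve $\gamma_b$ is
symmetric about a vertical line, so
$$
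\tfrac12\ell(\gamma_b)=\bigl[\mathsf h(-1,1)-\mathsf h(-1,-1)\bigr]
-\bigl[Y(\tfrac\pi2)+Y(-\tfrac\pi2)\bigr]\;.
$$
The maxima $\mathsf h(-1,\pm1)$ are attained where $p=\pm q$ and
$|s|\lesssim b$. In that range, $\gamma_b$ is within $O(b^2)$ of the oval
$\int_0^st_0$. For this oval the two maxima are attained in the same range and
are equal. So the first bracket is $O(b^2)$.

Finally, $q=H'(1+H)(1+O(b))$. Therefore
$Y=H+\frac12H^2+O(b^2L)$ on $I$, and the second bracket equals
$$
H(\tfrac\pi2)^2+O(b^2L)=(1+o(1))\,b^2L^2\;.
$$
This proves Thm.~\ref{Optimality}, and with it Thm.~\ref{main}.
\qed

\end{document}
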